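\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\hdet}{\widehat{\det}\,}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The birational discriminant]{The birational discriminant of fibrations over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
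We show that Meng's lower bound for the log Kodaira dimension of the smooth locus of a fibration over an abelian variety becomes an equality when the smooth locus is replaced by a birationally invariant locus of good reduction. The same locus measures the defect in Iitaka's inequality over every base of nonnegative log Kodaira dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the singular fibers that a complex fibration is forced to have. For a fibration $f\colon X\to A$ of a smooth projective variety over an abelian variety, smooth over an open set $V$, Meng \cite[Theorem 1.1]{Men22} proved that
\begin{equation}\label{meng}
\kappa(V)\ge\kappa(A,\hdet f_*\omega_X^{\otimes m})\ge\dim V^0(A,f_*\omega_X^{\otimes m})
\end{equation}
for all $m\ge1$, with equality on the right if $m>1$. The first inequality can be strict, since blowing up $X$ creates singular fibers. It becomes an equality if we count only the singular fibers that cannot be removed locally.

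\begin{thm}\label{ab}
Let $f\colon X\to A$ be a fibration of a smooth projective variety over an abelian variety, with birational discriminant $\Delta_f$. If $m>1$ and $f_*\omega_X^{\otimes m}\ne0$, then
$$\kappa(A\setminus\Delta_f)=\kappa(A,\hdet f_*\omega_X^{\otimes m})=\dim V^0(A,f_*\omega_X^{\otimes m}).$$
More precisely, there is a fibration $p\colon A\to B$ of abelian varieties such that $\Delta_f$ is the pullback of an ample divisor on $B$, and $V^0(A,f_*\omega_X^{\otimes m})$ is a finite union of translates of $p^*\Pic^0(B)$. Moreover, equality holds in \eqref{meng} for the smooth locus of some smooth projective birational model of $X$ over $A$.
\end{thm}

Here $\kappa$ is the log Kodaira dimension, $\hdet$ is the reflexive hull of the determinant, and $V^0(A,\mathcal F)$ is the set of $\alpha\in\Pic^0(A)$ with $H^0(A,\mathcal F\otimes\alpha)\neq0$. The divisor $\Delta_f$ is defined as follows.

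\begin{defi}\label{good}
Let $f\colon U\to V$ be a fibration between smooth quasi-projective varieties. A prime divisor $P\subset V$ is \emph{good} if there exist
\begin{itemize}
\item a variety $T$ and an \'etale morphism $T\to V$ whose image meets $P$,
\item a smooth proper morphism of algebraic spaces $Z\to T$ with connected fibers, and
\item a dominant rational map $Z\dashrightarrow U\times_VT$ over $T$.
\end{itemize}
The \emph{birational discriminant} $\Delta_f$ is the union of the prime divisors that are not good.
\end{defi}

The divisor $\Delta_f$ depends only on the birational class of $U$ over $V$, and it is disjoint from the smooth locus of every model. So Theorem \ref{ab} contains \eqref{meng} for $m>1$. The families $Z$ for different divisors are unrelated, and they need not be projective or birational to $X$. In fact a good divisor can carry singular fibers on every projective model, see Example \ref{quintic}. The theorem also applies to uniruled varieties, for which \eqref{meng} is empty. Namely, if $X_1\to A$ is a fibration smooth over $V$ and $X_1\dashrightarrow X$ is a dominant rational map over $A$, then $\kappa(V)\ge\dim V^0(A,f_*\omega_X^{\otimes m})$ for $m>1$.

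For $m=1$ there is also an equality, in terms of monodromy. Let $n=\dim X-\dim A$. Over the smooth locus of $f$, let $\mathbb T\subseteq R^nf_*\Q$ be the smallest subvariation of Hodge structure whose complexification contains the $(n,0)$-part. Let $\Delta_f^{\rm mon}$ be the union of the prime divisors around which $\mathbb T$ has nontrivial monodromy.

\begin{thm}\label{one}
Let $f\colon X\to A$ be a fibration of a smooth projective variety over an abelian variety with $f_*\omega_X\ne0$. Then
$$\kappa(A\setminus\Delta_f^{\rm mon})=\kappa(A,\hdet f_*\omega_X)=\dim\langle V^0(A,f_*\omega_X)\rangle,$$
where the brackets denote the generated subgroup of $\Pic^0(A)$.
\end{thm}

We deduce Theorem \ref{ab} from a statement about arbitrary bases. We use the convention $-\infty+a=-\infty$.

\begin{thm}\label{gen}
Let $f\colon U\to V$ be a fibration between smooth quasi-projective varieties, with general fiber $F$.
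\begin{enumerate}[\rm(i)]
\item We always have $\kappa(U)\le\kappa(F)+\kappa(V\setminus\Delta_f)$.
\item If $\kappa(V)\ge0$, then
$$\kappa(U)=\kappa(F)+\kappa(V\setminus\Delta_f).$$
If also $\kappa(F)\ge0$, then $f$ is birational over $V$ to a fibration with smooth total space whose smooth locus $V^\sharp\subseteq V$ satisfies $\kappa(V^\sharp)=\kappa(V\setminus\Delta_f)$.
\end{enumerate}
\end{thm}

Thus, for $\kappa(V),\kappa(F)\ge0$, Iitaka's inequality $\kappa(U)\ge\kappa(F)+\kappa(V)$ is an equality exactly when removing $\Delta_f$ does not increase the log Kodaira dimension of $V$. Over $\mathbb P^1$ there is no formula for $\kappa(U)$ in terms of $\Delta_f$ and $\kappa(F)$, see Example \ref{twist}.

For smooth $f$, the equality in Theorem \ref{gen} is a case of Popa's additivity conjecture. After the partial results of \cite{MP21,PS22,Cam22,Par26}, that conjecture was proved in \cite{Ope26c}, where boundaries dominating the base are also allowed. We do not treat such boundaries. For a fibration with singular fibers and $\kappa(V)\ge0$, the strongest earlier bounds that we know are
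$$\kappa(F)+\max\{\kappa(V),\Var(f)\}\le\kappa(U)\le\kappa(F)+\kappa(V^{\rm sm}),$$
where $V^{\rm sm}$ is the smooth locus of $f$. They come from \cite{Ope26b} and \cite{Ope26c}, and both can be strict. Over abelian varieties, the description of $\kappa(X)-\kappa(F)$ by pluricanonical pushforwards is due to Meng \cite{Men22,Men23}. Birational models that are smooth over an abelian variety are constructed from good minimal models in \cite{CCH23,Chu24}.

Our method also extends the hyperbolicity theorems for smooth families of \cite{VZ01,PS17,Taj20}.

\begin{coro}\label{hyp}
In the setting of Theorem \ref{gen}, assume that $\kappa(F)\ge0$. If $\Var(f)=\dim V$, then $V\setminus\Delta_f$ is of log general type. If $\kappa(V\setminus\Delta_f)\ge0$, then $\kappa(V\setminus\Delta_f)\ge\Var(f)$.
\end{coro}

We use the existence of good minimal models, proved in the recent preprints \cite{Ope26a,HJL26}. Theorem \ref{one} and the inequality $\kappa(A\setminus\Delta_f)\ge\dim V^0(A,f_*\omega_X^{\otimes m})$ in Theorem \ref{ab} do not depend on it. The rest of Theorem \ref{ab} needs it only for the generic fiber of $f$.

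The upper bound for $\kappa(U)$ follows the cyclic cover method of Viehweg--Zuo \cite{VZ01}, combined with fiber powers and the theorem of Campana--P\u aun as in \cite{PS17,Par26}. The new point is Lemma \ref{local}, a Hodge norm estimate that can be checked separately at each divisor on any dominating smooth family. The lower bound starts from Kawamata's theorem \cite{Kaw85}. We construct a model each of whose divisorial singular fibers forces additional vanishing of a pluricanonical form. A related use of components of multiplicity one to exclude ramification appears in \cite{Ope26b}.

\section{Preliminaries}

Varieties are complex unless another ground field is named. By a \emph{fibration} we mean a surjective projective morphism whose fibers are connected. We write snc for simple normal crossing. In this section $f\colon U\to V$ is a fibration of relative dimension $n$ between smooth quasi-projective varieties, $F$ is its general fiber, $K=\C(V)$, and $U_K$ is the generic fiber. Divisorial valuations have value group $\Z$.

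\begin{defi}
For a rational $m$-canonical form $s$ on $U$ and a divisorial valuation $v$ of $\C(U)$, put $a_v(s)=\ord_v(s)+m$. We denote by $R_m(U)$ the space of regular $m$-canonical forms on $U$ with $a_v(s)\ge0$ for every $v$.
\end{defi}

This is the space of logarithmic $m$-canonical forms on any snc compactification. In particular, removing a closed subset of codimension at least $2$ does not change $\kappa(U)$. If $s\in R_m(U)$, then $a_v(s)\ge m$ when $v$ has a center on $U$, and $a_v(s)\ge2m$ when that center has codimension at least $2$. In a finite extension of function fields, $a_v(s)$ is multiplied by the ramification index.

\begin{defi}
A \emph{relative form of degree $m$} is an element $\sigma\in H^0(U_K,\omega_{U_K}^{\otimes m})$. A divisorial valuation $v$ of $\C(U)$ is \emph{vertical} if it is nontrivial on $K$. Then $v|_K=b_v\ord_P$ for a divisorial valuation $P$ of $K$ and an integer $b_v\ge1$, and we say that $v$ \emph{lies over} $P$. We define $w_v(\sigma)$ by
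\begin{equation}\label{w}
a_v(\sigma\eta)=w_v(\sigma)+b_v\,a_P(\eta),
\end{equation}
where $\eta$ is any nonzero rational $m$-canonical form on $V$.
\end{defi}

These notions are birationally invariant. The function $w_v$ is a valuation on the graded ring of relative forms. Under a finite extension of $K$, it is multiplied by the ramification index over $v$. Suppose that $f$ is smooth over the generic point of a prime divisor $P$, and let $v_P$ be the valuation of the fiber. Then $w_{v_P}(\sigma)$ is the vanishing order of $\sigma$ along that fiber. A smooth divisor in a smooth variety is plt, so
\begin{equation}\label{plt}
w_{v_P}(\sigma)\ge0\quad\Longrightarrow\quad w_v(\sigma)>0\ \text{ for every $v\ne v_P$ over $P$}.
\end{equation}

\begin{defi}
For a relative form $\sigma$ of degree $m$ and general $y\in V$, put
$$\|\sigma\|(y)=\Big(\int_{U_y}|\sigma|^{2/m}\Big)^{1/2}.$$
Let $B=\sum\beta_PP$ be a $\Q$-divisor on $V$. We say that $\sigma$ has \emph{order at least $\beta_P$ along} $P=\{t=0\}$ if $\|\sigma\|=O(|t|^{\beta_P-\varepsilon})$ for all $\varepsilon>0$, near every point of a dense Zariski open subset of $P$. It has \emph{order at least} $B$ if this holds for every prime divisor $P$.
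\end{defi}

\begin{lemma}\label{growth}
Assume that $f^*P$ has snc support over the generic point of $P$, and that $w_v(\sigma)\ge m\beta b_v$ for each component $v$ of $f^*P$ dominating $P$. Then $\sigma$ has order at least $\beta$ along $P$.
\end{lemma}

\begin{proof}
Over a general point of $P$, all strata of $f^*P$ are smooth over $P$. So $f$ is locally given by $(x_0,\dots,x_n,y)\mapsto(t,y)$ with $t=x_0^{b_0}\cdots x_p^{b_p}$. In such a chart,
$$\sigma=g\,x_0^{w_0}\cdots x_p^{w_p}\Big(\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_p}{x_p}\wedge dx_{p+1}\wedge\dots\wedge dx_n\Big)^{\otimes m}$$
with $g$ holomorphic and $w_i\ge m\beta b_i$. On a fiber, $|t|\le|x_i|\le1$ for $i\le p$. Summing over finitely many charts gives $\|\sigma\|^2=O(|t|^{2\beta}|\log|t||^n)$.
\end{proof}

\begin{defi}
A subfield $\C\subseteq K_0\subseteq K$ \emph{contains the coefficients} of $R_m(U)$ if the following holds. Whenever $s,s_1,\dots,s_r\in R_m(U)$, the $s_i$ are linearly independent over $K$, and $s=\sum g_is_i$ with $g_i\in K$, we have $g_i\in K_0$ for all $i$.
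\end{defi}

\begin{lemma}\label{count}
Fix $m\ge1$. If $K_0$ contains the coefficients of $R_{lm}(U)$ for all $l\ge1$, then $\kappa(U)\le\kappa(F)+\trdeg_\C K_0$.
\end{lemma}

\begin{proof}
The $K$-span of $R_{lm}(U)$ has dimension at most the plurigenus $P_{lm}(F)$. By assumption, the $K_0$-span has the same dimension. We may assume that $\kappa(U)\ge0$, so that $\kappa(F)\ge0$, and that $e=\kappa(U)-\trdeg_\C K_0$ is positive. After replacing $m$ by a multiple, there are $s_0,\dots,s_e\in R_m(U)$ such that $s_1/s_0,\dots,s_e/s_0$ are algebraically independent over $K_0$. Counting monomials gives $\binom{l+e}{e}\le P_{lm}(F)$ for all $l$. Hence $e\le\kappa(F)$.
\end{proof}

We now state the results on which the proofs rely.

\begin{thm}[{\cite[Theorem 11.1]{Ope26a}, \cite[Theorem 1.1]{HJL26}}]\label{gmm}
A log canonical pair $(X,B)$, projective over a quasi-projective variety $Z$ and with $K_X+B$ pseudoeffective over $Z$, has a good minimal model over $Z$.
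\end{thm}

We use two consequences.
\begin{enumerate}[(G1)]
\item For a projective snc pair $(Y,D)$ with $D$ reduced, $\kappa(K_Y+D)$ equals Nakayama's numerical dimension $\kappa_\sigma(K_Y+D)$.
\item If $\kappa(F)\ge0$, then $U_K$ is birational to a projective $K$-variety with terminal singularities and semiample canonical divisor.
\end{enumerate}

Fix an algebraic closure $\overline K$. Recall that $\Var(f)$ is the least transcendence degree of an algebraically closed field $\C\subseteq k\subseteq\overline K$ such that $U_{\overline K}$ is birational to a variety defined over $k$.

\begin{thm}[{\cite[Theorem 1.1]{Kaw85}}]\label{kaw}
Let $f_0\colon X_0\to Y_0$ be a fibration of smooth projective varieties whose geometric generic fiber $F_0$ has a good minimal model. If $\Var(f_0)=\dim Y_0$, then
$$\kappa(X_0,\omega_{X_0/Y_0})=\kappa(F_0)+\dim Y_0.$$
\end{thm}

By \cite[Proposition 1.14]{Mor87}, it follows that for every divisor $\Theta$ on $Y_0$, some $\omega_{X_0/Y_0}^{\otimes m}(-f_0^*\Theta)$ with $m>0$ has a nonzero section. Multiplication by such sections clears the poles of any finite set of relative forms of the same degree. Hence some $\omega_{X_0/Y_0}^{\otimes m}$ has $\kappa(F_0)+1$ sections that are algebraically independent over $\C(Y_0)$.

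\begin{thm}[{\cite[Theorems 1.3 and 7.6]{CP19}}]\label{cp}
Let $(Y,D)$ be a projective snc pair with $D$ reduced, and $L\subseteq\Omega_Y^1(\log D)^{\otimes N}$ an invertible subsheaf. If $L+a(K_Y+D)$ is pseudoeffective for some integer $a>0$, then $K_Y+D$ is pseudoeffective, and so is $c(K_Y+D)-L$ for some integer $c>0$.
\end{thm}

\begin{thm}[{\cite[Theorem 2]{MM64}}]\label{mm}
Consider two smooth projective polarized families over a discrete valuation ring, with special fibers that are not ruled. Every isomorphism of the polarized generic fibers extends to an isomorphism of the families.
\end{thm}

\begin{thm}[{\cite[Theorems 1.6 and 2.6]{Men22}}]\label{dec}
Let $f\colon X\to A$ and $m$ be as in Theorem \ref{ab}. There is a fibration $p\colon A\to B$ of abelian varieties such that, for every $l\ge1$, the sheaf $f_*\omega_X^{\otimes lm}$ is a finite direct sum of sheaves $\alpha_i\otimes p^*\mathcal F_i$. Here $\alpha_i\in\Pic^0(A)$ is torsion, and $\mathcal F_i$ is a nonzero coherent sheaf on $B$ all of whose twists by $\Pic^0(B)$ have no higher cohomology. Thus $V^0(A,f_*\omega_X^{\otimes m})$ is a finite union of translates of $p^*\Pic^0(B)$. Moreover, $\kappa(X)\ge\kappa(F)+\dim B$.
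\end{thm}

\section{Main results}

We begin with four lemmas, two for each inequality.

Let $f\colon X\to Y$ be a fibration of relative dimension $n$ between smooth projective varieties, and $\sigma\ne0$ a relative form of degree $m$. Extracting an $m$-th root and resolving singularities gives a generically finite morphism $\pi\colon\widetilde X\to X$. There is a dense open set $Y^\circ\subseteq Y$ over which $\widetilde X$ is smooth and carries a regular relative $n$-form $u$ with $u^{\otimes m}=\pi^*\sigma$. The fibers $\widetilde X_y$ may be disconnected.

Let $(\bigoplus\mathcal E^{p,q},\theta)$ be the Higgs bundle of the primitive cohomology of degree $n$ of this family. On each $\mathcal E^{p,q}$, the Hodge norm is given by $|x|^2=|\int x\cup\bar x|$. We regard $u$ as a section of $\mathcal E^{n,0}$, so that $|u|^2=\deg\pi\cdot\|\sigma\|^2$.

\begin{lemma}\label{local}
Let $P=\{t=0\}$ be a good prime divisor of $Y$. There is an integer $j$ with the following property. Near every point of a dense Zariski open subset of $P$, there is $C>0$ such that
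$$|u|\ge C^{-1}|t|^{j/m}\qquad\text{and}\qquad|\theta_{\xi_1}\cdots\theta_{\xi_k}u|\le C|t|^{j/m}$$
for all $k\ge0$ and all coordinate vector fields $\xi_1,\dots,\xi_k$.

If $\eta$ is a local generator of $\omega_Y$ and $\sigma\eta^{\otimes m}$ is regular on $X$ over the generic point of $P$, then $j\ge0$.
\end{lemma}

\begin{proof}
Take $h\colon Z\to T$ as in Definition \ref{good}, of relative dimension $d\ge n$. We replace $Y$ by $T$, which we may shrink around the generic point of one divisor above $P$. So we assume that $P\subset T$ is irreducible and that $T\setminus P$ maps into $Y^\circ$.

A rational map from a smooth space to a proper one is defined in codimension one, so regular tensors pull back to regular tensors. Thus $\sigma$ gives a nonzero section $\sigma_Z$ of $(\Omega^n_{Z/T})^{\otimes m}$ on the generic fiber of $h$. Let $j$ be its order along $h^{-1}(P)$. After shrinking $T$, the section $t^{-j}\sigma_Z$ is regular and does not vanish identically on any fiber.

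The pullback of $\sigma\eta^{\otimes m}$ is the image of $\sigma_Z\eta^{\otimes m}$ under the $m$-th tensor power of the inclusion of subbundles
$$\Omega^n_{Z/T}\otimes h^*\omega_T\subseteq\Omega_Z^{n+\dim T}.$$
This proves the last assertion.

By Chow's lemma and resolution of singularities, there is a birational morphism $\mu\colon Z'\to Z$, with $Z'$ smooth and projective over $T$, such that $Z'\to X\times_YT$ is a morphism. Let $\widetilde Z$ be a resolution of the union of the components of $Z'\times_X\widetilde X$ that dominate $Z'$. Shrink $T$ so that $Z'$ and $\widetilde Z$ are smooth over $T\setminus P$, and so that this description also holds on each fiber over $T\setminus P$.

Fix a K\"ahler form $\omega$ on $Z'$, and let $\delta>0$ be the integral of $\omega^{d-n}$ over a general fiber of $Z'\to X\times_YT$. Omitting pullbacks from the notation, we have
\begin{equation}\label{proj}
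\int_{\widetilde Z_y}x\cup\bar x\cup[\omega]^{d-n}=\delta\int_{\widetilde X_y}x\cup\bar x
\qquad\text{for }x\in H^n(\widetilde X_y,\C).
\end{equation}
Fix a relatively compact polydisc in $T$ centered on $P$, and a Hermitian form $\omega_0$ on $Z$ such that $\mu^*\omega_0\le\omega$ over this polydisc. From now on $y\notin P$ is a point of the polydisc, and constants are independent of $y$.

Write $\rho\colon\widetilde Z_y\to Z_y$ for the induced generically finite morphism. The pullback of $u$ to $\widetilde Z_y$ is the image of a rational section $\hat u$ of $\rho^*\Omega^n_{Z_y}$ under $\rho^*\Omega_{Z_y}^n\to\Omega^n_{\widetilde Z_y}$. Since $\hat u^{\otimes m}=\rho^*\sigma_Z$, the section $\hat u$ is holomorphic and $|\hat u|_{\omega_0}=|\sigma_Z|_{\omega_0}^{1/m}$. The form $i^{n^2}u\wedge\bar u$ is positive, so \eqref{proj} gives
$$|u|^2\ge C^{-1}\int_{Z_y}|\sigma_Z|_{\omega_0}^{2/m}\,\omega_0^d
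=C^{-1}|t|^{2j/m}\int_{Z_y}|t^{-j}\sigma_Z|_{\omega_0}^{2/m}\,\omega_0^d.$$
The last integral is continuous and positive on $T$. This proves the first estimate.

For the second, choose $C^\infty$ lifts of the $\xi_i$ to $Z$. Applying $\bar\partial$ along the fibers gives Kodaira--Spencer forms $\nu_i\in A^{0,1}(Z_y,T_{Z_y})$. They are uniformly bounded, because $h$ is smooth and proper also over $P$.

The Kodaira--Spencer class of $\widetilde Z_y$ maps to $[\rho^*\nu_i]$ in $H^1(\widetilde Z_y,\rho^*T_{Z_y})$. Hence the maps
$$H^q(\widetilde Z_y,\rho^*\Omega^p_{Z_y})\longrightarrow H^q(\widetilde Z_y,\Omega^p_{\widetilde Z_y})$$
carry contraction with $\rho^*\nu_i$ to the Higgs field of $\widetilde Z$ in the direction $\xi_i$. Pullback from $\widetilde X_y$ also commutes with the Higgs fields. Therefore the pullback of $x=\theta_{\xi_1}\cdots\theta_{\xi_k}u$ is represented, up to sign, by the $\bar\partial$-closed $(n-k,k)$-form $\alpha$ on $\widetilde Z_y$ that is the image of
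$$\rho^*\nu_1\,\lrcorner\cdots\lrcorner\,\rho^*\nu_k\,\lrcorner\,\hat u.$$

Let $\omega_\varepsilon$ be the sum of the pullback of $\omega$ and $\varepsilon$ times a K\"ahler form on $\widetilde Z_y$. Since $\omega_\varepsilon\ge\rho^*\omega_0$, we have $|\alpha|_{\omega_\varepsilon}\le C|t|^{j/m}$ pointwise, with $C$ independent of $\varepsilon$. The $\omega_\varepsilon$-harmonic part of $\alpha$ is closed, represents $\pm x$, and has $L^2$ norm at most that of $\alpha$. Thus
$$\Big|\int_{\widetilde Z_y}x\cup\bar x\cup[\omega_\varepsilon]^{d-n}\Big|\le C|t|^{2j/m}\int_{\widetilde Z_y}\omega_\varepsilon^d.$$
As $\varepsilon\to0$, the left side tends to $\delta|x|^2$ by \eqref{proj}. The integral on the right tends to $\deg\pi\cdot\int_{Z'_y}\omega^d$, which does not depend on $y$.
\end{proof}

The next lemma is the construction of Viehweg--Zuo, with Lemma \ref{local} taking the place of smoothness. It uses the negativity of kernels of Higgs fields, as in \cite{Zuo00}.

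\begin{lemma}\label{vz}
Let $f\colon X\to Y$ be a fibration between smooth projective varieties, and $D\supseteq\Delta_f$ a reduced snc divisor. Suppose that a nonzero relative form $\sigma$ has order at least $B$. Then there are integers $N\ge0$, $e\ge1$ and an invertible subsheaf $L\subseteq\Omega_Y^1(\log D)^{\otimes N}$ such that $L-eB$ is pseudoeffective.
\end{lemma}

\begin{proof}
Let $k\le n$ be maximal with $\theta^ku\ne0$, and put $\mathcal W=\Omega^1_Y(\log D)^{\otimes k}$. Over $Y^\circ$, we view $\theta^ku$ as an algebraic morphism $\phi\colon\mathcal W^\vee\to\mathcal E^{n-k,k}$. Shrink $Y^\circ$ so that it avoids $D$ and the support of $B$, and so that $\phi$ has constant rank $e$.

The image $\mathcal N$ of $\phi$ is a subbundle killed by $\theta$. By Griffiths' curvature formula, the Hodge metric on $\det\mathcal N$ has seminegative curvature. Dualizing $\bigwedge^e\mathcal W^\vee\to\det\mathcal N$ and saturating, we obtain an invertible subsheaf
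$$L\subseteq\textstyle\bigwedge^e\mathcal W\subseteq\mathcal W^{\otimes e}
\quad\text{with}\quad L^{-1}|_{Y^\circ}=\det\mathcal N.$$
For a local generator $\ell$ of $L^{-1}$, the function $\varphi=\log|\ell|$ is plurisubharmonic on $Y^\circ$.

Let $P=\{t=0\}$ be a prime divisor in $Y\setminus Y^\circ$. Near a general point of $P$, we have $|\phi|\le C|u|$ for a smooth metric on $\mathcal W$. If $P\not\subset D$, this is Lemma \ref{local}. If $P\subset D$, it holds because $\theta$ is bounded for the Poincar\'e metric on the complement of $P$ \cite[(3.17)]{Sch73}, and logarithmic vector fields are bounded for that metric.

At such a point $\bigwedge^e\mathcal W^\vee\to L^{-1}$ is surjective, so $|\ell|\le C|\phi|^e$. With $\beta_P$ the coefficient of $P$ in $B$, we get
$$\varphi-e\beta_P\log|t|\le-\varepsilon\log|t|+C_\varepsilon\qquad\text{for all }\varepsilon>0.$$
By the maximum principle on transversal discs, the left side is locally bounded above. So it extends to a plurisubharmonic function across the general points of $P$. Plurisubharmonic functions also extend across analytic subsets of codimension at least $2$. The functions $\varphi-e\sum_P\beta_P\log|t_P|$ therefore define a positive current in the class of $L-eB$.
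\end{proof}

For the next two lemmas, $f\colon U\to V$ is a fibration between smooth quasi-projective varieties with $\kappa(F)\ge0$. We fix an algebraically closed field $k\subseteq\overline K$ realizing $\Var(f)$. The comparison of birational and biregular variation by means of minimal models goes back to \cite[Section 7]{Kaw85}.

\begin{lemma}\label{model}
There are a smooth projective $K$-variety $S$ birational to $U_K$ and a smooth projective $k$-variety $S_0$ such that $S_{\overline K}\cong S_0\otimes_k\overline K$. The variety $S_0$ has a good minimal model.
\end{lemma}

\begin{proof}
Let $M$ be the $K$-variety given by (G2). Then $M_{\overline K}$ is birational to a variety defined over $k$. Spread out $M_{\overline K}$ and this birational map over a finitely generated $k$-algebra, and specialize at a general $k$-point. This gives a projective $k$-variety $M_0$, terminal and with semiample canonical divisor, such that $M_{0,\overline K}$ is birational to $M_{\overline K}$. These two varieties are isomorphic in codimension one \cite[Section 3.8]{KM98}.

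Let $F_0\to M_0$ be a resolution. We have a surjection
$$\Pic(F_{0,\overline K})\longrightarrow\Cl(M_{0,\overline K})=\Cl(M_{\overline K}).$$
Its source is generated by $\Pic(F_0)$ and $\Pic^0(F_{0,\overline K})$. The latter group maps to numerically trivial Cartier divisors on $M_{\overline K}$, because the Albanese map is a morphism on a variety with rational singularities \cite[Lemma 8.1]{Kaw85}. Hence some ample Cartier divisor on $M_{\overline K}$ corresponds to a Weil divisor $G$ on $M_0$. It follows that
$$M_{\overline K}\cong M_1\otimes_k\overline K,\qquad M_1=\Proj\bigoplus_{l\ge0}H^0(M_0,\cO(lG)).$$
Let $S$ and $S_0$ be the functorial resolutions of $M$ and $M_1$. These commute with isomorphisms and field extensions \cite[Theorem 3.36]{Kol07}, which proves the first assertion. A good minimal model of $S_0$ is $M_1$.
\end{proof}

\begin{lemma}\label{forms}
There are a fibration $f^\sharp\colon U^\sharp\to V$ with $U^\sharp$ smooth and birational to $U$ over $V$, and nonzero relative forms $\sigma,\sigma_0,\dots,\sigma_{\kappa(F)}$ of the same positive degree, with the following properties.
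\begin{enumerate}[\rm(i)]
\item For every vertical $v$, the function $w_v$ is nonnegative on all these forms.
\item The ratios $\sigma_i/\sigma_0$ for $i\ge1$ are algebraically independent over $K$.
\item If $v$ lies over a prime divisor of $V$ that is disjoint from the smooth locus $V^\sharp$ of $f^\sharp$, then $w_v(\sigma)>0$ or $b_v\ge2$.
\end{enumerate}
If $\Var(f)=\dim V$, we can also arrange that $w_v(\sigma)>0$ for all $v$ over finitely many prescribed divisorial valuations of $K$.
\end{lemma}

\begin{proof}
\emph{Step 1: choices.} Take $S$ and $S_0$ from Lemma \ref{model}, and an ample line bundle $H$ on $S$. Over $\overline K$, it is numerically equivalent to the pullback of an ample line bundle $H_0$ on $S_0$. Descend $(S_0,H_0)$ to a finitely generated field $k'$ with algebraic closure $k$, keeping the notation.

By \cite[Theorem 0.3]{AK00}, after a finite extension of $k'$ the variety $S_0$ is birational to the generic fiber of a weakly semistable morphism $f_0\colon X_0\to Y_0$. Here $Y_0$ is smooth and projective with function field $k'$. The morphism $f_0$ is flat and toroidal with reduced fibers, and $X_0$ has rational Gorenstein singularities \cite[Lemma 6.1]{AK00}. By the minimality of $k$, we have $\Var(f_0)=\dim Y_0$. As $X_0$ is canonical, Theorem \ref{kaw} and its consequences hold for $f_0$.

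Choose a finite Galois extension $K'/K$, with group $\Gamma$, such that $k'\subseteq K'$ and $S_{K'}\cong S_0\otimes_{k'}K'$. Choose an effective divisor $\Theta$ on $Y_0$ such that $(S_0,H_0)$ spreads out to a smooth projective polarized family $\cS_0\to Y_0\setminus\Theta$. By semicontinuity of plurigenera, no fiber of this family is ruled. Finally, choose a nonzero section $\tau$ of some $\omega_{X_0/Y_0}^{\otimes m}(-f_0^*\Theta)$.

\smallskip
\emph{Step 2: the forms.} Let $v'$ be a vertical valuation of the function field of $S_{K'}$, lying over a valuation $P'$ of $K'$. We claim that $w_{v'}\ge0$ on all sections of $\omega_{X_0/Y_0}^{\otimes l}$, and that $w_{v'}(\tau)>0$ if the center of $P'$ on $Y_0$ lies in $\Theta$.

Take a smooth projective model $Y'$ of $K'$ that maps to $Y_0$ and on which $P'$ is a divisor. We may assume that $P'$ and the preimage of the toroidal boundary of $Y_0$ together form an snc divisor, which we take as the boundary of $Y'$. By \cite[Lemma 6.2]{AK00}, the base change $f'\colon X'=X_0\times_{Y_0}Y'\to Y'$ is weakly semistable. The Cartier divisor $f'^*P'$ is reduced and contained in the toroidal boundary of $X'$. Hence $(X',f'^*P')$ is log canonical. Since $\omega_{X'/Y'}$ is the pullback of $\omega_{X_0/Y_0}$, the claim follows from \eqref{w}, applied to a form $\eta$ with $a_{P'}(\eta)=0$.

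Let $\mathcal R'$ be the graded ring of relative forms on $S_{K'}$ on which all $w_{v'}$ are nonnegative. It is stable under $\Gamma$. By the claim and the remarks after Theorem \ref{kaw}, it contains $\kappa(F)+1$ elements that are algebraically independent over $K'$.

The invariant ring $\mathcal R=\mathcal R'^{\,\Gamma}$ consists of relative forms on $S$ satisfying (i), and $\mathcal R'$ is integral over $\mathcal R$. So $\mathcal R$ contains $\kappa(F)+1$ homogeneous elements that are algebraically independent over $K$. Their degrees are positive, and suitable powers of them satisfy (ii). Put
$$\sigma=\prod_{\gamma\in\Gamma}\gamma^*\tau\in\mathcal R.$$
After taking powers, all our forms have the same degree. The claim also gives the following statement.
\begin{itemize}
\item[$(*)$] If some extension of $P$ to $K'$ has center in $\Theta$, then $w_v(\sigma)>0$ for every $v$ over $P$.
\end{itemize}
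Indeed, by Galois conjugation $v$ has an extension lying over that extension of $P$.

If $\Var(f)=\dim V$, then $K'/k'$ is finite. Every divisorial valuation of $K'$ then has a proper center on $Y_0$. So the last assertion of the lemma follows from $(*)$ if $\Theta$ is chosen large enough.

\smallskip
\emph{Step 3: the model.} Let $V'$ be the normalization of $V$ in $K'$. Let $V'^\circ$ be the largest $\Gamma$-invariant open subset of the smooth locus of $V'$ on which $V'\dashrightarrow Y_0$ is a morphism to $Y_0\setminus\Theta$. Let $\cS'\to V'^\circ$ be the pullback of $\cS_0$.

The line bundle $H_{K'}$ extends to the smooth variety $\cS'$. Any extension is numerically equivalent to $H_0$ on every fiber, and so it is relatively ample. The group $\Gamma$ acts on the generic fiber $S_{K'}$ and preserves $H_{K'}$. By Theorem \ref{mm}, this action extends over all points of codimension one of $V'^\circ$. After removing an invariant closed subset of codimension at least $2$ from $V'^\circ$, the group $\Gamma$ acts on $\cS'$.

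The quotient $\cS=\cS'/\Gamma$ is normal and projective over the open set $V^\circ=V'^\circ/\Gamma$ of $V$, with generic fiber $S$. Compactify it over $V$ and resolve the singularities, without changing it over the smooth locus of $\cS\to V^\circ$. This defines $f^\sharp$.

\smallskip
\emph{Step 4: proof of {\rm(iii)}.} Let $P$ be a prime divisor of $V$ disjoint from $V^\sharp$. If $P$ does not meet $V^\circ$, then $(*)$ applies.

Otherwise, let $P'\subset V'^\circ$ be a prime divisor above $P$. The fiber of $\cS$ over the generic point of $P$ is the image of the fiber of $\cS'$ over that of $P'$, so it is irreducible. Call its valuation $v_P$. For $v\ne v_P$ over $P$, we have $w_v(\sigma)>0$ by \eqref{plt} applied to $\cS'$.

It remains to show that $b_{v_P}\ge2$. If $b_{v_P}=1$, then the fiber of $\cS$ is generically reduced, and hence reduced because $\cS$ is normal. So $\cS\times_V\operatorname{Spec}\cO_{V',P'}$ has reduced special fiber and smooth generic fiber, and is therefore normal. The finite birational morphism from $\cS'\times_{V'}\operatorname{Spec}\cO_{V',P'}$ to it is then an isomorphism. By faithfully flat descent, $\cS$ is smooth over the generic point of $P$. This contradicts the choice of $P$.
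\end{proof}

We can now prove the two inequalities. Put $V_f=V\setminus\Delta_f$ and $U_f=f^{-1}(V_f)$. Let $K_f$ be the algebraic closure in $K$ of the field generated by the ratios of elements of $R_m(V_f)$, for all $m$. If $\kappa(V_f)\ge0$, then $\trdeg_\C K_f=\kappa(V_f)$.

\begin{thm}\label{upper}
Let $f\colon U\to V$ be a fibration between smooth quasi-projective varieties. If $\kappa(U_f)\ge0$, then $\kappa(V_f)\ge0$ and $K_f$ contains the coefficients of $R_m(U_f)$ for every $m\ge1$. In all cases,
$$\kappa(U)\le\kappa(U_f)\le\kappa(F)+\kappa(V_f).$$
\end{thm}

\begin{proof}
By Lemma \ref{count}, it suffices to prove the first assertion. Choose snc compactifications $X$ of $U_f$ and $Y$ of $V_f$ such that $f$ extends to $X\to Y$, and put $D=Y\setminus V_f$. Fix a nonzero rational canonical form $\eta$ on $Y$, and let $G=\operatorname{div}(\eta)+D$. Thus $G\sim K_Y+D$.

For $s\in R_m(U_f)$, the relative form $s/\eta^{\otimes m}$ has order at least $-G$. Along a component of $D$, this follows from \eqref{w} and Lemma \ref{growth}. Along any other prime divisor, it follows from Lemma \ref{local}, with $k=0$ and $j\ge0$, applied to the quotient of $s$ by a local generator of $\omega_Y^{\otimes m}$.

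Let $s_1,\dots,s_r\in R_m(U_f)$ be linearly independent over $K$, and let $s=\sum g_is_i$ be in $R_m(U_f)$. Fix a nonzero coefficient $g=g_i$. On the $r$-fold product of the generic fiber, consider the nonzero relative form
$$\Sigma=\det\big(\operatorname{pr}_a^*(s_b/\eta^{\otimes m})\big)_{1\le a,b\le r}.$$
By Fubini's theorem, each term of the determinant has order at least $-rG$, and hence so does $\Sigma$. Replacing $s_i$ by $s$ shows that $g\Sigma$ also has order at least $-rG$. Since $\|g\Sigma\|=|g|^{1/m}\|\Sigma\|$, the form $\Sigma$ has order at least
$$B=\tfrac1m(g)_\infty-rG,$$
where $(g)_\infty$ is the divisor of poles of $g$.

A divisor that is good for $f$ is good for a smooth model of its $r$-fold fiber product, as one sees from $Z\times_T\dots\times_TZ$. Lemma \ref{vz} therefore gives an invertible subsheaf $L\subseteq\Omega^1_Y(\log D)^{\otimes N}$ such that
$$L+er(K_Y+D)-\tfrac em(g)_\infty$$
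is pseudoeffective. By Theorem \ref{cp}, the divisor $K_Y+D$ is pseudoeffective, and so is $c(K_Y+D)-(g)_\infty$ for some integer $c>0$.

Taking $r=1$ and $s=s_1\ne0$, we obtain $\kappa(V_f)\ge0$ from (G1). In general, the monotonicity of $\kappa_\sigma$ \cite[Proposition V.2.7]{Nak04} and (G1) give
$$\kappa\big(K_Y+D+(g)_\infty\big)\le\kappa_\sigma\big((c+1)(K_Y+D)\big)=\kappa(V_f).$$
The ratios of sections of multiples of $K_Y+D+(g)_\infty$ include $g$ and all ratios of elements of $R_l(V_f)$. Hence $g$ is algebraic over $K_f$, and so $g\in K_f$.
\end{proof}

When $V=A$ is an abelian variety, this proof does not need Theorem \ref{gmm}. Indeed, take $Y$ to be a log resolution of $(A,\Delta_f)$. Then $K_Y+D$ is at most the pullback of $\Delta_f$ plus an effective exceptional divisor. Since $\Delta_f$ is semiample, we have
$$\kappa_\sigma(K_Y+D)\le\kappa(A,\Delta_f)=\kappa(A\setminus\Delta_f),$$
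where the equality is \cite[Lemma 2.6]{MP21}. This proves (G1) for $(Y,D)$.

\begin{thm}\label{lower}
Let $f\colon U\to V$ be a fibration between smooth quasi-projective varieties with $\kappa(V)\ge0$ and $\kappa(F)\ge0$. Then the open set $V^\sharp$ of Lemma \ref{forms} satisfies
$$\kappa(U)\ge\kappa(F)+\kappa(V^\sharp).$$
\end{thm}

\begin{proof}
Put $d=\kappa(V^\sharp)\ge0$. Choose $0\ne\eta\in R_m(V)$ and $\eta_0,\dots,\eta_d\in R_m(V^\sharp)$ such that $\eta_1/\eta_0,\dots,\eta_d/\eta_0$ are algebraically independent. After taking powers, we may assume that the forms of Lemma \ref{forms} have the same degree $m$. We claim that the forms
$$s_{ij}=(\sigma\eta)^{m}\,\sigma_i\eta_j$$
belong to $R_{m(m+1)}(U)$.

They are regular on the generic fiber, so only vertical valuations $v$ need to be checked. By \eqref{w} and Lemma \ref{forms}(i), we have $a_v(\sigma\eta)\ge0$ and $a_v(\sigma_i\eta_j)\ge0$. Thus $a_v(s_{ij})\ge0$.

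Now let $v$ be a prime divisor on $U$, lying over $P$. We must show that $a_v(s_{ij})\ge m(m+1)$. There are three cases.
\begin{itemize}
\item If $P$ is a divisor on $V$ that meets $V^\sharp$, then $a_P(\eta)\ge m$ and $a_P(\eta_j)\ge m$. Hence $a_v(s_{ij})\ge m^2+m$.
\item If $P$ is a divisor on $V$ disjoint from $V^\sharp$, then $a_P(\eta)\ge m$. By Lemma \ref{forms}(iii), $a_v(\sigma\eta)=w_v(\sigma)+b_va_P(\eta)\ge m+1$.
\item If the center of $P$ on $V$ has codimension at least $2$, then $a_v(\sigma\eta)\ge a_P(\eta)\ge2m\ge m+1$.
\end{itemize}
In the last two cases, $a_v(s_{ij})\ge m\,a_v(\sigma\eta)\ge m(m+1)$. This proves the claim.

The ratios of the $s_{ij}$ include the $\eta_j/\eta_0$, which lie in $K$, and the $\sigma_i/\sigma_0$, which are algebraically independent over $K$ for $i\ge1$. Hence $\kappa(U)\ge d+\kappa(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
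Part (i) is contained in Theorem \ref{upper}. It implies (ii) when $\kappa(F)=-\infty$. If $\kappa(F)\ge0$, then $V^\sharp\subseteq V\setminus\Delta_f$, and Theorems \ref{upper} and \ref{lower} give
\[
\kappa(U)\le\kappa(F)+\kappa(V\setminus\Delta_f)\le\kappa(F)+\kappa(V^\sharp)\le\kappa(U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ab}]
Let $p\colon A\to B$ be as in Theorem \ref{dec}. Let $A\to B'$ be the quotient by the identity component of the stabilizer of $\Delta_f$. Then $\Delta_f$ is the pullback of an ample divisor on $B'$. We have $\kappa(A\setminus\Delta_f)=\dim B'$ by \cite[Lemma 2.6]{MP21}, and so $K_f=\C(B')$.

A summand $\alpha_i\otimes p^*\mathcal F_i$ of $f_*\omega_X^{\otimes lm}$ has no sections unless $\alpha_i\in p^*\Pic^0(B)$. Thus all global sections of $f_*\omega_X^{\otimes lm}$ are pulled back from $B$, inside a direct summand that is itself pulled back from $B$. It follows that $\C(B)$ contains the coefficients of $R_{lm}(X)$. So does $\C(B')$, by Theorem \ref{upper}. By Theorem \ref{dec} and Lemma \ref{count},
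$$\dim B\le\kappa(X)-\kappa(F)\le\trdeg_\C\big(\C(B)\cap\C(B')\big)\le\dim B.$$
Since $\C(B')$ is algebraically closed in $\C(A)$, we get $\C(B)\subseteq\C(B')$. This already proves that
$$\kappa(A\setminus\Delta_f)\ge\dim B=\dim V^0(A,f_*\omega_X^{\otimes m}).$$

By Theorem \ref{gen}(ii), we have $\dim B'=\kappa(X)-\kappa(F)=\dim B$. As $\C(B)$ is also algebraically closed in $\C(A)$, it follows that $B=B'$. The equality with the Iitaka dimension of the determinant is \cite[Theorem 1.1]{Men22}. The last assertion follows from Theorem \ref{gen}(ii) and the birational invariance of $f_*\omega_X^{\otimes m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By \cite{PPS17}, there is a Chen--Jiang decomposition
$$f_*\omega_X\cong\bigoplus_i\alpha_i\otimes p_i^*\mathcal F_i.$$
Here the $p_i\colon A\to A_i$ are fibrations of abelian varieties, the $\alpha_i$ are torsion, and the $\mathcal F_i$ are nonzero M-regular sheaves. Let $J$ be the identity component of $\bigcap\ker p_i$.

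The locus $V^0(A,f_*\omega_X)$ is the union of the torsion translates $\alpha_i^{-1}\otimes p_i^*\Pic^0(A_i)$ \cite[Lemma 3.3]{LPS20}. So it generates a group of dimension $\dim A/J$. Each $\hdet\mathcal F_i$ is ample, as in the proof of \cite[Lemma 3.8]{Men22}. So $\hdet f_*\omega_X$ is, up to torsion, the pullback of an ample line bundle on $A/J$. It remains to show that $J$ equals the identity component $J'$ of the stabilizer of $\Delta_f^{\rm mon}$.

For a general coset $C$ of an abelian subvariety, $X_C=f^{-1}(C)$ is smooth. The formation of $f_*\omega_X$ and of its determinant commutes with restriction to $C$ and with isogenies, by \cite[Proposition 4.1]{LPS20} and \cite[Lemmas 3.1 and 3.2]{Men22}. The formation of $\mathbb T$ commutes with isogenies by Galois descent.

First let $C$ be a general coset of $J'$. The local system $\mathbb T$ extends to $A\setminus\Delta_f^{\rm mon}$, which contains $C$. Its monodromy on $C$ is abelian, and hence finite by \cite[Corollaire 4.2.9]{Del71}. After replacing $C$ by a finite \'etale cover, it is trivial. By the global invariant cycle theorem, the restriction maps
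$$H^0(X_C,\Omega^n_{X_C})\to H^0(F,\omega_F),\qquad H^n(X_C,\cO_{X_C})\to H^n(F,\cO_F)$$
are surjective. Let $r=h^0(F,\omega_F)$. The first map gives an injection $\cO_C^{\oplus r}\to f_*\omega_{X_C}$. The second gives, by cup product and trace, an injection $f_*\omega_{X_C}\to\cO_C^{\oplus r}$. Hence $\hdet f_*\omega_{X_C}$ is trivial, and $J'\subseteq J$.

Conversely, after an isogeny we may assume that $f_*\omega_X$ is pulled back by $q\colon A\to A/J$. Let $C$ be a general fiber of $q$, of dimension $c$. Then $f_*\omega_{X_C}$ is trivial. By Koll\'ar's decomposition theorem \cite{Kol86}, the map $H^c(C,f_*\omega_{X_C})\to H^c(X_C,\omega_{X_C})$ is injective. Its Serre dual
$$H^n(X_C,\cO_{X_C})\longrightarrow\operatorname{Hom}(f_*\omega_{X_C},\cO_C)\cong H^n(F,\cO_F)$$
is therefore surjective. So, on a dense open subset of $A$, the image of
$$q^*R^n(q\circ f)_*\Q\longrightarrow R^nf_*\Q$$
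is a subvariation containing the $(0,n)$-part and the $(n,0)$-part. It thus contains $\mathbb T$. This image has trivial monodromy around every divisor dominating $A/J$. Hence $\Delta_f^{\rm mon}$ is invariant under $J$, and $J\subseteq J'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
Let $(Y,D)$ be an snc compactification of $V_f$, and $H$ an effective ample divisor on $Y$. If $\Var(f)=\dim V$, then Lemma \ref{forms} gives a form $\sigma$ with $w_v(\sigma)\ge0$ for all vertical $v$, with strict inequality over the components of $H$. By Lemma \ref{growth}, applied on log resolutions, $\sigma$ has order at least $\varepsilon H$ for some rational $\varepsilon>0$. So the line bundle $L$ of Lemma \ref{vz} is big. Theorem \ref{cp}, applied to a large power of $L$, shows that $K_Y+D$ is big.

If $\kappa(V_f)\ge0$, then $\kappa(U_f)\ge\kappa(F)+\Var(f)$ by \cite[Theorem 1.1]{Ope26b}. The second assertion now follows from Theorem \ref{upper}.
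\end{proof}

We end with the two examples announced in the introduction.

\begin{exam}\label{quintic}
Take a very general pencil of quintic surfaces in $\mathbb P^3$. Pull it back to the elliptic curve $E\to\mathbb P^1$ branched at four of its critical values. Above each ramification point, the total space has one ordinary double point. A small resolution of it is an algebraic space that is smooth over a neighborhood of that point of $E$. So these four points are good.

However, no projective birational model over $E$ is smooth over any of them. Otherwise, contracting families of $(-1)$-curves would give locally a smooth projective family of minimal surfaces. Its geometric generic fiber has Picard number one, so its canonical bundle would be relatively ample. It would then equal the relative canonical model, which has a nodal fiber.
\end{exam}

\begin{exam}\label{twist}
Take a rational elliptic surface over $\mathbb P^1$ with twelve nodal fibers. Its quadratic twists at $0$, $2$ and $4$ of the twelve critical values have Kodaira dimensions $-\infty$, $0$ and $1$. In each case $\Delta_f$ consists of the same twelve points. Indeed, the monodromy on $H^1(F)$ is nontrivial there, whereas at a good point $H^1(F)$ embeds into the cohomology of a smooth proper family. Thus the hypothesis $\kappa(V)\ge0$ in Theorem \ref{gen}(ii) cannot be dropped.
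\end{exam}

\end{document}
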